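\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ui}{\partial U_t^{int}}
\newcommand{\Ue}{\partial U_t^{ext}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Sharp stability for the P\'olya--Szeg\H o principle and for the Talenti comparison with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of stability in two inequalities of Schwarz symmetrization. For the Talenti comparison with Robin boundary conditions, we prove that the gap in Lorentz norm controls the asymmetry of the domain, of the solution and of the datum about one common centre, with sharp exponents and with a constant that survives the Dirichlet limit. This answers a question of Amato, Barbato, Cito, Masiello and Paoli. For the P\'olya--Szeg\H o principle, we bound the distance of a Sobolev function from its rearrangement by an explicit modulus of the deficit. This gives the optimal exponent in the theorem of Cianchi, Esposito, Fusco and Trombetti under a power bound on the nearly critical set and, for $1<p\le2$, a necessary and sufficient condition for quadratic stability. Both results come from one estimate on the level sets of a function which need not vanish on the boundary.
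\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open Lipschitz set, let $0\le f\in L^2(\Omega)$ and let $\beta>0$. We compare the solutions to
\begin{equation}\label{pb}
\begin{cases}-\Delta u=f&\text{in }\Omega,\\ \partial_\nu u+\beta u=0&\text{on }\partial\Omega,\end{cases}
\qquad\qquad
\begin{cases}-\Delta v=f^\sharp&\text{in }\Omega^\sharp,\\ \partial_\nu v+\beta v=0&\text{on }\partial\Omega^\sharp,\end{cases}
\end{equation}
where $\Omega^\sharp$ is the centred ball with $|\Omega^\sharp|=|\Omega|$ and $f^\sharp$ is the Schwarz rearrangement of $f$. Under Dirichlet conditions, Talenti \cite{T} proved that $u^\sharp\le v$. Under Robin conditions this can fail, but Alvino, Nitsch and Trombetti \cite{ANT} showed that $\norm u_X\le\norm v_X$ for the Lorentz spaces
\begin{equation}\label{X}
X=L^{k,1},\quad 0<k\le\frac n{2n-2},\qquad\text{or}\qquad X=L^{2k,2},\quad 0<k\le\frac n{3n-4}.
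\end{equation}
In the plane these include $L^1$ and $L^2$. Equality forces $\Omega$ to be a ball and $u$, $f$ to be radially decreasing \cite{MP,ABCMP}. This leads to the following question:
\begin{quote}\it
at what rate do $\Omega$, $u$ and $f$ become radial when the gap $\norm v_X-\norm u_X$ tends to zero?
\end{quote}
To measure the asymmetry of a set $E$ with $|E|=|B_r|$, we put
\[
\alpha_y(E)=\frac{|E\triangle B_r(y)|}{|E|},\qquad \alpha(E)=\min_{y\in\R^n}\alpha_y(E),
\]
and we call any minimizing point a \emph{centre} of $E$.

Amato, Barbato, Cito, Masiello and Paoli \cite{ABCMP} bounded the gap from below by $c\,\alpha^2(\Omega)$, with a constant that vanishes as $\beta\to\infty$. They left the question for $u$ and $f$ as an open problem. The obstacle is that the earlier Dirichlet estimate \cite{ABMP} rests on the quantitative P\'olya--Szeg\H o principle of \cite{CEFT}, which requires zero boundary values. Sharp estimates in the Dirichlet case were later obtained in \cite{AL,ALM}. For the first Robin eigenvalue, stability of the domain and of the eigenfunction is proved in \cite{BFNT} and \cite{NTV}.

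Our first result answers the question. Functions are extended by zero to $\R^n$, and $\omega_n=|B_1|$. The normalizations below can always be achieved by scaling.

\begin{theorem}\label{th:robin}
Let $|\Omega|=\omega_n$, $\beta\ge b>0$, $2\le s\le\infty$, and let $f\ge0$ satisfy $\norm f_1=\omega_n$ and $\norm f_s\le\Lambda$. Let $X$ be as in \eqref{X} and let $x_0$ be a centre of $\Omega$. Then
\begin{equation}\label{main}
\norm v_X-\norm u_X\ge c\Big(\alpha^2(\Omega)+\norm{u-u^\sharp(\cdot-x_0)}_1^{\theta_1}+\norm{f-f^\sharp(\cdot-x_0)}_1^{\theta_2}\Big),
\end{equation}
where $c=c(n,k,s,b,\Lambda)>0$ and
\[
\theta_1=\max\Big\{2,\ \frac{n/k+2-n/s}{n+2-n/s}\Big\},\qquad \theta_2=\frac{n/k+2-n/s}{n-n/s}.
\]
In two borderline cases an exponent has to be replaced by an arbitrary larger number, on which $c$ then depends: $\theta_1$ if the two entries of the maximum coincide, and $\theta_2$ if $n=2$, $k=1$, $s<\infty$.

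If $X=L^{k,1}$ or $s\ge n/2$, none of the exponents $2,\theta_1,\theta_2$ can be lowered, even if $x_0$ is chosen freely.
\end{theorem}

For bounded $f$, all three exponents equal $2$ when $k=n/(2n-2)$, and in particular for $L^1$ and $L^2$ in the plane. Since $c$ depends only on a lower bound for $\beta$, inequality \eqref{main} passes to the Dirichlet limit.

The same method gives a sharp form of the P\'olya--Szeg\H o principle itself. Let $1<p<\infty$, let $0\le u\in W^{1,p}(\R^n)$ with $|\{u>0\}|=|B_R|$, $0<R<\infty$, and set
\[
D(u)=\int_{\R^n}|\nabla u|^p-\int_{\R^n}|\nabla u^\sharp|^p\ge0,\qquad G=|\nabla u^\sharp|.
\]
By Brothers and Ziemer \cite{BZ}, $D(u)=0$ forces symmetry provided that $M(0)=0$, where
\[
M(\lambda)=\big|\{G\le\lambda\}\cap\{0<u^\sharp<\operatorname{ess\,sup}u\}\big|.
\]
When $R=1$ and $\norm G_p=1$, Cianchi, Esposito, Fusco and Trombetti \cite{CEFT} bounded $\inf_y\norm{u-u^\sharp(\cdot-y)}_1$ by $C[M(D(u)^{a_1})+D(u)]^{a_2}$, with non-optimal exponents $a_1,a_2>0$. To our knowledge, sharp rates were available only under concavity assumptions on $u$ \cite{BCFP}. Define
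\[
\bar G(x)=\frac1{|B_{|x|}|}\int_{B_{|x|}}G,\qquad H=|x|\,(G+\bar G),\qquad \Gamma=\int_{B_R}\frac{|x|^2\bar G^2}{G^p}\,dx,
\]
with the convention $0/0=0$. These quantities depend on $u^\sharp$ only.

\begin{theorem}\label{th:ps}
There is $C=C(n,p)$ with the following property. If $x_0$ is a centre of $\{u>0\}$, then
\begin{equation}\label{ps}
\norm{u-u^\sharp(\cdot-x_0)}_1\le C\int_ZH\,dx+C\,D(u)^{1/2}\Big(\int_{B_R\setminus Z}\frac{H^2}{G^p}\,dx\Big)^{1/2}
\end{equation}
for every measurable $Z\subset B_R$ for which the last integral is finite. Moreover, the best constant $\mathcal K\in[0,\infty]$ such that
\begin{equation}\label{quad}
\norm{u-u^\sharp(\cdot-x_0)}_1^2\le\mathcal K\,D(u)
\end{equation}
for all $u$ with a prescribed rearrangement satisfies
\begin{equation}\label{two}
C^{-1}\Gamma\le\mathcal K\le C\,\Gamma+C\int_{\{G>0\}}|x|^2G^{2-p}\,dx.
\end{equation}
In particular, for $1<p\le2$, \eqref{quad} holds with a finite constant if and only if $\Gamma<\infty$.
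\end{theorem}

For instance, if $p=2$ and $u^\sharp$ is concave in $B_R$, then $\bar G\le G$ and $\mathcal K\le CR^{n+2}$, with no assumption on the shape of $u$. In the setting of \cite{CEFT} we obtain the following.

\begin{corollary}\label{cor}
Let $R=1$, $\norm G_p=1$, and assume that $M(\lambda)\le K_0\lambda^\ell$ for all $\lambda>0$, where $\ell,K_0>0$. Set $\gamma=\min\{1,1+\frac1n-\frac1p\}$. If $\frac{\gamma\ell}{\ell+p}\ne\frac12$, then
\[
\norm{u-u^\sharp(\cdot-x_0)}_1\le C(n,p,\ell,K_0)\,D(u)^{\min\left\{\frac12,\ \frac{\gamma\ell}{\ell+p}\right\}}.
\]
For $K_0$ large the exponent cannot be increased, even if $x_0$ is chosen freely.
\end{corollary}

Let us comment on the proofs. The classical propagation of asymmetry \cite{HN,BD}, used in \cite{ABMP,ABCMP}, treats the level sets separately and does not locate their centres. We follow instead the intersection of a level set with a ball of the same volume and fixed centre, as the level varies. Related sharp results on Faber--Krahn and isocapacitary inequalities were recently obtained in \cite{GMR,GNR,WL}. In particular, Step 1 of Proposition \ref{prop} is a one-sided bound on the variation of the distance of level sets from balls, an idea which appears in \cite{WL}. The proposition provides one centre for all levels, and it allows for plateaus and for level sets which meet $\partial\Omega$. For Theorem \ref{th:robin} we combine it with an exact formula for the gap, obtained by keeping all the remainders in the differential inequality of \cite{ANT}.

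Section \ref{s2} fixes the notation, and Section \ref{s3} contains the proofs of the estimates. In Section \ref{s4} we prove their optimality and list some open problems.

\section{Notation and Preliminaries}\label{s2}

We write $P(E)$ for the perimeter of $E$, and $P_r=P(B_r)=n\omega_nr^{n-1}$. The letters $c,C$ denote positive constants depending only on the parameters in the statement being proved. We use the quantitative isoperimetric inequality \cite{FMP}: if $|E|=|B_r|$, then
\begin{equation}\label{iso}
\alpha^2(E)\le C(n)\big(P(E)/P_r-1\big).
\end{equation}
We also use the elementary bounds
\begin{equation}\label{balls}
c(n)\min\{r,|y-z|\}\le r^{1-n}|B_r(y)\triangle B_r(z)|\le C(n)\min\{r,|y-z|\}.
\end{equation}

\subsection{Level sets and rearrangements}\label{s21}

Let $\Omega$ be either a bounded Lipschitz set or $\R^n$, and let $0\le u\in W^{1,1}(\Omega)$ with $0<|\{u>0\}|<\infty$. We fix a Borel representative and put
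\[
u_M=\operatorname{ess\,sup}u,\quad U_t=\{u>t\},\quad |U_t|=\omega_nr(t)^n,\quad R=r(0),\quad \kappa(t)=-r'(t).
\]
The rearrangement $u^\sharp$ has superlevel sets $B_{r(t)}$. Radial functions are identified with their profiles. By the layer-cake formula,
\begin{equation}\label{cake}
\norm{u-u^\sharp(\cdot-y)}_1=\int_0^{u_M}|U_t|\,\alpha_y(U_t)\,dt.
\end{equation}

We recall some consequences of the coarea formula (see \cite{AFP}). For a.e.\ $t\in(0,u_M)$ the set $U_t$ has finite perimeter. Up to null sets, its reduced boundary $\partial^*U_t$ consists of a part $\Ui\subset\Omega$, on which $0<|\nabla u|<\infty$, and of the part $\Ue$ of $\partial\Omega$ where the trace of $u$ exceeds $t$. We set $e(t)=\Hn(\Ue)$, and we omit $d\Hn$ in surface integrals. For every Borel set $A$,
\begin{equation}\label{coarea}
|A\cap\{t<u\le t'\}\cap\{\nabla u\ne0\}|=\int_t^{t'}d\tau\int_{A\cap\partial U_\tau^{int}}\frac1{|\nabla u|}.
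\end{equation}
Hence, for a.e.\ $t$,
\begin{equation}\label{speed}
\int_{\Ui}\frac1{|\nabla u|}\le P_{r(t)}\kappa(t).
\end{equation}
We call $t$ a \emph{regular level}, and $r(t)$ a \emph{regular radius}, if these properties hold at $t$ and $0<\kappa(t)<\infty$. Almost every level is regular or has $\kappa=0$. The singular part of $dr$ does not charge the regular levels, so the change of variables $d\varrho=\kappa\,dt$ is valid between regular radii and regular levels.

For a regular level $t$ we define
\[
\cE(t)=\alpha(U_t)+\frac1{P_{r(t)}}\Big(e(t)+\int_{\Ui}\Big(1-\frac1{\kappa(t)|\nabla u|}\Big)_+\Big).
\]
The \emph{defect} of $u$ is the function $\eta:(0,R)\to[0,1]$ given by
\[
\eta(r(t))=\min\{1,\cE(t)\}\ \text{ at regular radii},\qquad \eta=1\ \text{ at all other radii}.
\]
Observe that $1/(\kappa|\nabla u|)$ is the normal velocity of $\Ui$ when the level sets are parametrized by their radius. For concentric balls it equals $1$.

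\subsection{The Poisson problem with Robin boundary conditions}

Let $u$ and $v$ solve \eqref{pb}, under the assumptions of Theorem \ref{th:robin}. Then $u\ge0$ and $\beta\int_{\partial\Omega}u=\omega_n$. Let $q=|\nabla u|$ on $\Ui$ and $q=\beta u$ on $\Ue$. Testing with truncations of $u$ gives, as in \cite{ANT},
\begin{equation}\label{flux}
\int_{\partial^*U_t}q=\int_{U_t}f\,dx\qquad\text{for a.e. }t.
\end{equation}
By Fubini's theorem,
\begin{equation}\label{h}
h(t):=\int_{\Ue}\frac1{\beta u}\qquad\text{satisfies}\qquad\int_0^\infty2t\,h(t)\,dt=\frac{\omega_n}{\beta^2}.
\end{equation}
The symmetrized solution is explicit. With $F(\varrho)=\int_{B_\varrho}f^\sharp$,
\[
v(\varrho)=v_m+\int_\varrho^1g,\qquad g(\varrho)=\frac{F(\varrho)}{P_\varrho},\qquad v_m=\frac1{n\beta}.
\]
The function $F$ is nondecreasing and $F(\varrho)/\varrho^n$ is nonincreasing. Together with H\"older's inequality, this gives, for $0<\varrho\le1$,
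\begin{equation}\label{F}
\omega_n\varrho^n\le F(\varrho)\le C\varrho^{n-n/s},\qquad F(2\varrho)\le2^nF(\varrho),\qquad v(\varrho)-v_m\ge\frac{1-\varrho}{2n}.
\end{equation}
Throughout, $m=n/k$. The Lorentz norms are
\[
\norm u_{L^{k,1}}=\omega_n^{1/k}\int_0^1u^\sharp\,d(\varrho^m),\qquad
\norm u^2_{L^{2k,2}}=\frac{\omega_n^{1/k}}2\int_0^1(u^\sharp)^2\,d(\varrho^m).
\]
In \eqref{X} we have $m\ge2n-2$ and $m\ge3n-4$, respectively. Since $g\le\varrho^{1-n}/n$, it follows that $\norm v_X\le C$.

\section{Main results}\label{s3}

\subsection{Propagation of the centre}

\begin{proposition}\label{prop}
Let $u$ be as in Section \ref{s21} and let $x_0$ be a centre of $U_0$. There is $C=C(n)$ such that, for every $t\in[0,u_M)$,
\begin{align}
r(t)\,\alpha_{x_0}(U_t)&\le C\,r(t)\,\alpha(U_t)+C\int_{r(t)}^R\eta\,d\varrho,\label{p1}\\
r(t)\,\alpha_{x_0}(U_t)&\le C\int_{r(t)/2}^R\eta\,d\varrho.\label{p2}
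\end{align}
\end{proposition}

\begin{proof}
For $y\in\R^n$ define $d_y(t)\in[0,r(t)]$ by $|U_t\cap B_{r(t)}(y)|=\omega_n(r(t)-d_y(t))^n$. Then
\begin{equation}\label{d}
2d_y(t)\le r(t)\,\alpha_y(U_t)\le2n\,d_y(t).
\end{equation}

\emph{Step 1.} We prove that, for all $y$ and $0\le t_0<t_1<u_M$,
\begin{equation}\label{out}
\min\Big\{d_y(t_0),\frac{r(t_1)}2\Big\}\le d_y(t_1)+2^{n-1}\int_{r(t_1)}^{r(t_0)}\eta\,d\varrho.
\end{equation}
We may take $y=0$. For $\varepsilon>0$, put $B^t=B_{r(t)+\varepsilon}$ and $|U_t\cap B^t|=\omega_n\sigma(t)^n$. The function $\sigma$ is nonincreasing.

If $U_t$ has finite perimeter, then a.e.\ radius $\varrho$ satisfies
\[
P(U_t\cap B_\varrho)=\Hn(\partial^*U_t\cap B_\varrho)+\Hn(U_t\cap\partial B_\varrho)
\]
and is a Lebesgue point of $\varrho\mapsto\Hn(U_\tau\cap\partial B_\varrho)$ for every rational $\tau>0$. By Fubini's theorem, for a.e.\ $\varepsilon$ both properties hold at $\varrho=r(t)+\varepsilon$ for a.e.\ $t$. Fix such an $\varepsilon$. For $t'>t$,
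\[
\omega_n\sigma(t)^n-\omega_n\sigma(t')^n=|(U_t\setminus U_{t'})\cap B^t|+|U_{t'}\cap(B^t\setminus B^{t'})|.
\]
In the first term, replace $B^t$ by a smaller concentric ball of rational radius and use \eqref{coarea}. In the second, replace $U_{t'}$ by $U_\tau$ with $\tau>t'$ rational. Divide by $t'-t$ and let $t'\downarrow t$. Then let the rational radius increase to $r(t)+\varepsilon$, and let $\tau\downarrow t$. For a.e.\ regular $t$ with $\sigma(t)>0$, we obtain
\begin{align*}
-P_{\sigma}\,\sigma'&\ge\int_{\Ui\cap B^t}\frac1{|\nabla u|}+\kappa\,\Hn(U_t\cap\partial B^t)\\
&\ge\kappa\big(P(U_t\cap B^t)-P_r\,\cE\big)\ge\kappa\,(P_\sigma-P_r\,\cE).
\end{align*}
The last step is the isoperimetric inequality. As $-\sigma'\ge0$, it follows that $-\sigma'\ge\kappa(1-2^{n-1}\eta(r))$ a.e.\ on $\{\sigma\ge r/2\}$.

Consider on $[t_0,t_1]$ the nonincreasing function $\tilde\sigma=\max\{\sigma,\,r-r(t_1)/2\}$. Almost everywhere, either $-\tilde\sigma'=\kappa$, or $\tilde\sigma'=\sigma'$ and $\sigma\ge r/2$. Therefore
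\[
\tilde\sigma(t_0)-\tilde\sigma(t_1)\ge\int_{t_0}^{t_1}\kappa\,\big(1-2^{n-1}\eta(r)\big)\,dt\ge\int_{r(t_1)}^{r(t_0)}(1-2^{n-1}\eta)\,d\varrho,
\]
because the last integrand is negative at the radii which are not regular. Since $r-\tilde\sigma=\min\{r-\sigma,r(t_1)/2\}$, letting $\varepsilon\to0$ gives \eqref{out}.

\emph{Step 2.} We prove \eqref{p1}, which is trivial for $t=0$. Let $t>0$, let $y$ be a centre of $U_t$, and set
\[
r=r(t),\qquad I=r\,\alpha(U_t)+2^{n-1}\int_r^R\eta\,d\varrho.
\]
We may assume that $I<r/2$, since $\alpha_{x_0}\le2$. Then \eqref{d} and \eqref{out} give $d_y(0)\le I$. By the choice of $x_0$, also $d_{x_0}(0)\le I$. Thus $|B_R(y)\triangle B_R(x_0)|\le CR^{n-1}I$, and \eqref{balls} yields $\min\{R,|y-x_0|\}\le CI$. Using \eqref{balls} again,
\[
r\,\alpha_{x_0}(U_t)\le r\,\alpha_y(U_t)+C\min\{r,|y-x_0|\}\le CI.
\]

\emph{Step 3.} To prove \eqref{p2}, set $r=r(t)$ and $I=\int_{r/2}^R\eta$. Again we may assume that $I<r/2$. Choose $\varrho\in(r/2,r)$ with $\eta(\varrho)\le2I/r<1$. Then $\varrho=r(t_1)$ for a regular level $t_1>t$, and $\alpha(U_{t_1})\le2I/r$. By \eqref{p1} and \eqref{d}, $d_{x_0}(t_1)\le CI$. Now \eqref{out} gives
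\[
d_{x_0}(t)\le4\min\{d_{x_0}(t),r/4\}\le CI.\qedhere
\]
\end{proof}

\subsection{The quantitative P\'olya--Szeg\H o principle}

\begin{proof}[Proof of Theorem \ref{th:ps}, upper bounds]
Here $e=0$. By \eqref{speed}, a.e.\ level in $(0,u_M)$ is regular, and for a.e.\ level $G(r(t))=1/\kappa(t)$. Set $V=1/(\kappa|\nabla u|)$ on $\Ui$. The coarea formula gives
\[
D(u)=\int_0^{u_M}\delta\,\kappa^{1-p}P_r\,dt,\qquad \delta(t)=\frac1{P_r}\int_{\Ui}V^{1-p}-1.
\]
We have $\int_{\Ui}V\le P_r$ by \eqref{speed}, and $V^{1-p}+(p-1)V-p\ge\frac{p(p-1)}2(1-V)_+^2$ by Taylor's formula. Hence
\[
\delta\ge\frac{p(p-1)}{2P_r}\int_{\Ui}(1-V)_+^2+p\Big(\frac{P(U_t)}{P_r}-1\Big).
\]
If $\delta\le1$, then \eqref{iso} and the Cauchy--Schwarz inequality give $\cE\le C\sqrt\delta$. Thus $\eta(r(t))^2\le C\delta(t)$ in all cases, and
\begin{equation}\label{etaps}
\int_{B_R}\eta(|x|)^2\,G^p\,dx\le C\,D(u).
\end{equation}
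Next we use \eqref{cake}, \eqref{p1}, the bound $\alpha(U_t)\le2\eta(r(t))$ and the coarea formula for $u^\sharp$. We get
\[
\norm{u-u^\sharp(\cdot-x_0)}_1\le C\int_{B_R}\Big(|x|\,\eta(|x|)+\int_{|x|}^R\eta\,d\varrho\Big)G\,dx\le C\int_{B_R}\eta(|x|)\,H\,dx,
\]
where the last step is Fubini's theorem. On $Z$ we use $\eta\le1$. On $B_R\setminus Z$ we use the Cauchy--Schwarz inequality and \eqref{etaps}. This proves \eqref{ps}, and $Z=\emptyset$ gives the upper bound in \eqref{two}. The lower bound is proved in Section \ref{s41}.
\end{proof}

\begin{proof}[Proof of the estimate in Corollary \ref{cor}]
Since $\norm u_1\le C$, we may assume that $D(u)\le1$. Let $0<\lambda\le1$ and $\tau=\lambda^\ell$. By H\"older's inequality, $|x|\bar G\le C|x|^{n(\gamma-1)}$ in $B_1$. Also $H=0$ a.e.\ on $T=\{u^\sharp=u_M\}$. Choose
\[
Z=T\cup\big(B_1\cap\{G\le\lambda\}\big)\cup\{|x|^n<\tau\}.
\]
Then $|Z\setminus T|\le C\tau$, so that
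\[
\int_Z|x|\bar G\,dx\le C\tau^\gamma,\qquad \int_Z|x|G\,dx\le K_0\lambda\tau+C\tau^{1+\frac1n-\frac1p}\le C\tau^\gamma.
\]
On $B_1\setminus Z$, the decreasing rearrangements of $|x|^{2n(\gamma-1)}$ and $G^{-p}$ at the point $z$ are bounded by $C(z+\tau)^{2\gamma-2}$ and $C(z+\tau)^{-p/\ell}$, respectively. Since $G^{2-p}\le G^p+G^{-p}$, the Hardy--Littlewood inequality gives
\[
\int_{B_1\setminus Z}\frac{H^2}{G^p}\,dx\le C+C\int_0^{\omega_n}(z+\tau)^{2\gamma-2-p/\ell}\,dz\le C+C\tau^{2\gamma-1-p/\ell}.
\]
Here we used that $2\gamma-1-p/\ell\ne0$. We conclude by inserting these bounds in \eqref{ps} with $\lambda^{\ell+p}=D(u)$, or with $\lambda\to0$ if $D(u)=0$.
\end{proof}

\subsection{Quantitative comparison in Lorentz norm}

\begin{proof}[Proof of \eqref{main}]
Set $\cD=\norm v_X-\norm u_X$, so that $0\le\cD\le C$. The functions $(jf+1)/(j+1)$ satisfy the same assumptions as $f$ and converge to $f$ in $L^2$. Both sides of \eqref{main} are continuous under this convergence, because $k\le1$. So we may assume that $f>0$.

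Since $u\in H^2_{loc}(\Omega)$ and $\Delta u\ne0$ a.e., we have $|\Omega\cap\{\nabla u=0\}|=0$. Therefore $U_0=\Omega$ up to a null set, $r$ is locally absolutely continuous on $[0,u_M)$ with range $(0,1]$, and equality holds in \eqref{speed}. For $0<\varrho\le1$, let $E_\varrho$ be a superlevel set of $u$ with $|E_\varrho|=|B_\varrho|$, and set
\[
J(\varrho)=F(\varrho)-\int_{E_\varrho}f\,dx\in[0,F(\varrho)],\qquad K(\varrho)=\frac{g(\varrho)}{P_\varrho}.
\]
In expressions depending on $t$, functions of the radius are evaluated at $r=r(t)$.

\emph{Step 1: the remainder at one level.} We have $\int_{\partial^*U_t}q=F-J$ by \eqref{flux}, and $\int_{\partial^*U_t}1/q=P_r\kappa+h$. Expanding the square, we find that for a.e.\ $t$
\begin{equation}\label{delta}
g\kappa+Kh-1=\delta:=\frac1{P_r}\int_{\partial^*U_t}\frac{(q-g)^2}{qg}+2\Big(\frac{P(U_t)}{P_r}-1\Big)+\frac JF\ge0.
\end{equation}
We claim that, at regular levels,
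\begin{equation}\label{etad}
\eta\le C\sqrt\delta+Kh.
\end{equation}
We may assume that $\delta\le1$, so that $P(U_t)\le2P_r$. Since $g\kappa\le1+\delta$, we have
\[
\Big(1-\frac1{\kappa q}\Big)_+\le\Big(1-\frac gq\Big)_++\delta\quad\text{on }\Ui,\qquad 1\le\Big(1-\frac gq\Big)_++\frac gq\quad\text{on }\Ue.
\]
Moreover $(1-g/q)_+^2\le(q-g)^2/(qg)$ and $P_r^{-1}\int_{\Ue}g/q=Kh$. The claim follows from the Cauchy--Schwarz inequality and \eqref{iso}.

\emph{Step 2: a formula for the gap.} Since $\frac d{dt}v(r(t))=g\kappa$, identity \eqref{delta} gives
\[
\frac d{dt}\Big(v-\frac{t^2}v\Big)=\Big(1-\frac tv\Big)^2g\kappa+\frac{2t}v\,\delta-\frac{2t}v\,Kh.
\]
At $t=0$ the function $v-t^2/v$ equals $v_m$. Define
\[
\Psi(\varrho)=\varrho^m\ \text{ if }X=L^{k,1},\qquad \Psi(\varrho)=\int_0^\varrho v(z)\,d(z^m)\ \text{ if }X=L^{2k,2},\qquad Q=\frac{K\Psi}v.
\]
We first check that
\begin{equation}\label{Q}
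\Psi(\varrho)\ge c\varrho^m,\qquad Q(1)\ge\big(1+c(1-\varrho)\big)Q(\varrho),\qquad Q(1)\ge c\beta.
\end{equation}
The first and third bounds hold because $\Psi(\varrho)/\varrho^m$ is nonincreasing and $\Psi(1)\ge c$. For the second, note that $K\varrho^m$ is nondecreasing, since $m\ge2n-2$. If $X=L^{k,1}$, this gives $Q(1)/Q(\varrho)\ge v(\varrho)/v_m$, and we use \eqref{F}. If $X=L^{2k,2}$, write $\Psi=\varrho^mv+W$ with $W(\varrho)=\int_0^\varrho z^mg(z)\,dz$. The function $W/\varrho^{m+2-n}$ is nondecreasing because $F$ is. As $m\ge3n-4$, so is $KW$. Hence
\[
\frac{Q(1)}{Q(\varrho)}-1\ge\frac{1+W(1)/v_m}{1+W(1)/v(\varrho)}-1=\frac{W(1)\,(v(\varrho)-v_m)}{v_m\,(v(\varrho)+W(1))}\ge c(1-\varrho),
\]
by \eqref{F} and the bounds $c\le W(1)\le C$, $v_m\le1/(nb)$.

We now integrate the differential identity from $0$ to $u^\sharp(\varrho)$, and then in $d\Psi(\varrho)$. By \eqref{h}, $v_m\Psi(1)=Q(1)\int_0^\infty2th\,dt$. Thus Fubini's theorem gives
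\begin{equation}\label{gap}
\int_0^1\Big(v-\frac{(u^\sharp)^2}v\Big)d\Psi
=\int_0^{u_M}\Big\{\Psi\Big[\Big(1-\frac tv\Big)^2g\kappa+\frac{2t}v\,\delta\Big]+2th\,\big(Q(1)-Q\big)\Big\}dt.
\end{equation}
All terms on the right are nonnegative. The left-hand side is at most $C\cD$. Indeed, for $X=L^{k,1}$ we use $v-(u^\sharp)^2/v\le2(v-u^\sharp)$, and for $X=L^{2k,2}$ it is a multiple of $\norm v_X^2-\norm u_X^2$. By \eqref{Q},
\begin{equation}\label{gap2}
\int_0^{u_M}r^m\Big\{\Big(1-\frac tv\Big)^2g\kappa+\frac tv\big[\delta+(1-r)Kh\big]\Big\}dt\le C\cD.
\end{equation}
Let $t_*=\max\{t:r(t)\ge1/2\}$. For $t>t_*$ we have $Q(1)-Q\ge c\beta$, so \eqref{gap} also gives
\begin{equation}\label{ext}
\int_{t_*}^\infty e\,dt=\int_{\partial\Omega}(u-t_*)_+\le\int_{\partial\Omega\cap\{u>t_*\}}\frac{u^2-t_*^2}u=\beta\int_{t_*}^\infty2th\,dt\le C\cD.
\end{equation}

\emph{Step 3: the gap controls the defect.} Call a regular level \emph{bad} if $t\le v/2$ or $g\kappa\ge2$. When $g\kappa\ge2$, \eqref{delta} gives $\delta\ge g\kappa/2$. So the expression in braces in \eqref{gap2} is at least $g\kappa/4$ at bad levels. At the other regular levels it is at least $\frac14g\kappa\,[\delta+(1-r)Kh]$.

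Put $\hat\delta=\hat h=1$ at bad levels, and $\hat\delta=\min\{1,\delta\}$, $\hat h=\min\{1,Kh\}$ at the others. Passing to the variable $\varrho=r(t)$, we obtain
\[
\int_0^1\varrho^mg\,\big[\hat\delta+(1-\varrho)\hat h\big]\,d\varrho\le C\cD,\qquad \eta\le C\big(\hat\delta^{1/2}+\hat h\big),\qquad \frac JF\le\hat\delta,
\]
where we used \eqref{delta} and \eqref{etad}. The weight $1-\varrho$ vanishes at $\varrho=1$, but $0\le\hat h\le1$ implies
\[
\Big(\int_{1/2}^1\hat h\,d\varrho\Big)^2\le2\int_{1/2}^1(1-\varrho)\,\hat h\,d\varrho.
\]
Recalling that $g=F/P_\varrho\ge\varrho/n$, we conclude that
\begin{equation}\label{three}
\int_0^{1/2}\varrho^{m+1-n}F\,\eta^2\,d\varrho\le C\cD,\qquad \int_{1/2}^1\eta\,d\varrho\le C\sqrt\cD,\qquad \int_0^1\varrho^{m+1-n}J\,d\varrho\le C\cD.
\end{equation}
Set $\xi(\varrho)=\varrho\,\alpha_{x_0}(E_\varrho)\le2\varrho$. By \eqref{p2}, \eqref{three}, \eqref{F} and the Cauchy--Schwarz inequality,
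\begin{equation}\label{xi}
\xi(\varrho)\le C\sqrt\cD+C\int_{\varrho/2}^{1/2}\eta\,dz\le C\sqrt\cD\,\varrho^{-m/2}.
\end{equation}
For $\varrho=1$ this reads $\alpha^2(\Omega)\le C\cD$.

\emph{Step 4: the solution.} If $e(t)\le P_r/2$, then $\Hn(\Ui)\ge P_r/2$, and \eqref{flux} with the Cauchy--Schwarz inequality gives $P_r^2/4\le FP_r\kappa$. So $P_r\le2e+4F\kappa$ for a.e.\ $t$, and by \eqref{cake}
\[
\norm{u-u^\sharp(\cdot-x_0)}_1=\frac1n\int_0^{u_M}P_r\,\xi\,dt\le C\int_0^{u_M}e\,\xi\,dt+C\int_0^1F\xi\,d\varrho.
\]
The first integral on the right is at most $C\sqrt\cD$. To see this, use \eqref{xi} and $\int_0^\infty e\,dt=\omega_n/\beta$ for $t\le t_*$, and \eqref{ext} for $t>t_*$.

For the second integral, let $N_1=n+2-n/s$, $N_2=m+2-n/s$ and $0<\varrho_0\le1$. We use $\xi\le2\varrho$ on $(0,\varrho_0)$, and the first inequality in \eqref{xi} on $(\varrho_0,1)$. By Fubini's theorem, \eqref{F} and \eqref{three},
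\begin{align*}
\int_0^1F\xi\,d\varrho&\le C\varrho_0^{N_1}+C\sqrt\cD+C\int_{\varrho_0/2}^{1/2}\varrho F\eta\,d\varrho\\
&\le C\varrho_0^{N_1}+C\sqrt\cD\,\Big(1+\int_{\varrho_0/2}^1\varrho^{2N_1-N_2-1}\,d\varrho\Big)^{1/2}.
\end{align*}
If $N_2<2N_1$, let $\varrho_0\to0$. Otherwise take $\varrho_0^{N_2}=\min\{1,\cD\}$ (or let $\varrho_0\to0$ if $\cD=0$). We get $\norm{u-u^\sharp(\cdot-x_0)}_1\le C\cD^{1/\theta_1}$, with an additional logarithmic factor if $N_2=2N_1$.

\emph{Step 5: the datum.} Let $A_\tau=\{f>\tau\}$ and $|A_\tau|=|B_a|$, where $a=a(\tau)$. For $a>0$, put $\zeta(\tau)=|E_a\setminus A_\tau|/|B_a|$. We first use a quantitative Hardy--Littlewood argument (compare \cite{CF}). By the layer-cake formula,
\[
J(\varrho)=\int_0^\infty\big(\min\{|A_\tau|,|E_\varrho|\}-|A_\tau\cap E_\varrho|\big)\,d\tau.
\]
The integrand is nonnegative. For $(1-\frac\zeta{2n})a<\varrho<a$ it equals
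\[
|E_\varrho\setminus A_\tau|\ge\zeta|B_a|-|B_a\setminus B_\varrho|\ge\tfrac12\zeta|B_a|.
\]
Hence the last bound in \eqref{three} gives $\int_0^\infty a^{m+2}\zeta^2\,d\tau\le C\cD$.

Next we claim that $\int_0^\infty a^m\xi(a)^2\,d\tau\le C\cD$. If $s=\infty$, this follows from \eqref{xi}, as only $\tau\le\Lambda$ contributes. If $m>n$, the Cauchy--Schwarz inequality gives
\[
a^m\Big(\int_{a/2}^{1/2}\eta\,d\varrho\Big)^2\le C\,a^n\int_{a/2}^{1/2}\varrho^{m+1-n}\eta^2\,d\varrho.
\]
Moreover $\int_{\{a\le2\varrho\}}|B_a|\,d\tau\le F(2\varrho)\le2^nF(\varrho)$ and $\int_0^\infty a^m\,d\tau\le1$. The claim then follows from \eqref{xi}, Fubini's theorem and \eqref{three}. The only remaining case is $n=2$, $k=1$, $s<\infty$. There we replace $m$, throughout this step, by any larger number, for which \eqref{three} still holds.

Let $\theta=(m+2)/n\ge2$. Since $a\,\alpha_{x_0}(A_\tau)\le2a\zeta+\xi(a)$, we have proved that
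\[
\int_0^\infty|A_\tau|^\theta\,\alpha_{x_0}^2(A_\tau)\,d\tau\le C\cD.
\]
By the layer-cake formula, H\"older's inequality and $\alpha_{x_0}\le2$, for every $L>0$
\[
\norm{f-f^\sharp(\cdot-x_0)}_1\le CL^{1-1/\theta}\cD^{1/\theta}+2\int_L^\infty|A_\tau|\,d\tau.
\]
If $s=\infty$, take $L=\Lambda$. Otherwise the last term is at most $CL^{1-s}$, and optimizing in $L$ gives the bound $C\cD^{(s-1)/(s\theta-1)}=C\cD^{1/\theta_2}$.
\end{proof}

\section{Conclusions and Open Problems}\label{s4}

\subsection{Optimality in the P\'olya--Szeg\H o principle}\label{s41}

We use functions whose level sets are non-concentric balls, as in \cite{BZ}. Fix $u^\sharp$ and a Lipschitz function $\varphi$ on $[0,\infty)$ with $|\varphi'|\le1/2$. The map $\Phi(x)=x+\varphi(|x|)e_1$ is bi-Lipschitz, and $u=u^\sharp\circ\Phi^{-1}$ has superlevel sets $B_r(\varphi(r)e_1)$. The Jacobian of $\Phi$ is $j=1+\varphi'(|x|)x_1/|x|$, and $|\nabla u|\circ\Phi=G/j$. Expand $j^{1-p}$ and note that the linear term has zero mean on spheres. Together with \eqref{balls} and \eqref{cake}, this gives, for every $y$,
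\begin{equation}\label{slide}
D(u)\le C\int\varphi'(|x|)^2G^p\,dx,\qquad
\norm{u-u^\sharp(\cdot-y)}_1\ge c\int\min\big\{|x|,|\varphi(|x|)e_1-y|\big\}\,G\,dx.
\end{equation}

\emph{The lower bound in \eqref{two}.} Take $\varphi(\varrho)=\varepsilon\int_\varrho^R\phi$, with $\phi\ge0$ bounded and supported in $[0,R]$. Then $x_0=0$. Letting $\varepsilon\to0$ in \eqref{quad} and \eqref{slide}, Fatou's lemma gives
\[
\Big(\int_{B_R}\phi(|x|)\,|x|\,\bar G\,dx\Big)^2\le C\mathcal K\int_{B_R}\phi(|x|)^2G^p\,dx.
\]
Since $\phi$ is arbitrary, $\Gamma\le C\mathcal K$. This completes the proof of Theorem \ref{th:ps}.

\emph{The exponent in Corollary \ref{cor}.} In the following examples $R=1$, $G=1$ wherever it is not specified, and $\varepsilon$, $\lambda$ are small. In each of them $\norm G_p$ lies between two positive constants, and the assumption on $M$ holds with a fixed $K_0$. The bounds follow from \eqref{slide}, and the distance is the infimum over all $y$.
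\begin{itemize}
\item Let $\varphi(\varrho)=\varepsilon\varrho$. Then $D(u)\le C\varepsilon^2$ and the distance is at least $c\varepsilon$.
\item Let $G=\lambda$ and $\varphi'=1/2$ on $(\frac12,\frac12+\lambda^\ell)$, with $\varphi'=0$ elsewhere. Then $D(u)\le C\lambda^{\ell+p}$ and the distance is at least $c\lambda^\ell$.
\item Let $p<n$ and $a^n=\lambda^\ell$. Let $G=a^{-n/p}$ on $(0,a)$. Let $G=\lambda$ and $\varphi'=1/2$ on $(a,2a)$, with $\varphi'=0$ elsewhere. Then $D(u)\le C\lambda^{\ell+p}$ and the distance is at least $c\min\{a,a^{1+n-n/p}\}=c\lambda^{\gamma\ell}$.
\end{itemize}
So the exponent can exceed neither $1/2$ nor $\gamma\ell/(\ell+p)$.

\subsection{Optimality in the Robin comparison}

Fix $\beta$. The following two examples complete the proof of Theorem \ref{th:robin}.

\emph{The exponent $2$.} Let $f\equiv1$ and $\Omega=L_\varepsilon B_1$, where $L_\varepsilon=\operatorname{diag}(e^\varepsilon,e^{-\varepsilon},1,\dots,1)$. The function $u\circ L_\varepsilon$ has the same distribution as $u$. It solves a Robin problem in $B_1$ whose coefficients depend smoothly on $\varepsilon$. Its derivative at $\varepsilon=0$ is harmonic, with Robin datum proportional to $x_1^2-x_2^2$. By Schauder theory,
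\[
u\circ L_\varepsilon=v+\varepsilon c_0(x_1^2-x_2^2)+O(\varepsilon^2)\quad\text{uniformly in }B_1,
\]
for some $c_0\in\R$. The superlevel sets of $v+\varepsilon c_0(x_1^2-x_2^2)$ are ellipsoids intersected with $B_1$. Their measures differ from those for $v$ by $O(\varepsilon^2)$ if $|t-v_m|\ge C\varepsilon$, and by $O(\varepsilon)$ otherwise. Hence $\cD\le C\varepsilon^2$. On the other hand, $\alpha(\Omega)\ge c\varepsilon$ and $u\ge v_m/2$ in $\Omega$, so that $\norm{u-u^\sharp(\cdot-y)}_1\ge c\varepsilon$ for all $y$. In particular, the exponent of $\alpha(\Omega)$ is optimal, as conjectured in \cite{ABCMP}.

\emph{The other exponents.} Let $\Omega=B_1$, and fix a non-radial $\psi\in C_c^\infty(B_1)$ with $|\Delta\psi|\le1/2$. For small $a>0$, let
\[
f(x)=1+a^{-n/s}\,(\chi_{B_1}+\Delta\psi)(x/a).
\]
Then $\norm f_s\le C$ and $\norm f_1\to\omega_n$, so normalizing $f$ does not affect the rates. We have $u=u_0-a^{2-n/s}\psi(\cdot/a)$, where $u_0$ is the radial solution with datum $1+a^{-n/s}\chi_{B_a}$.

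Outside $B_a$ we have $u=u_0=v$. Inside $B_a$, both $u$ and $v$ lie between $v(a)$ and $v(a)+Ca^{2-n/s}$. Therefore $\cD\le Ca^{m+2-n/s}$ if $X=L^{k,1}$. The same bound holds for $X=L^{2k,2}$ if $s\ge n/2$, since $v$ is then uniformly bounded. After rescaling, $(f-1)_+$ is a fixed non-radial function and $(u-v(a))_+$ converges to one; both have support $\overline{B_1}$. Thus, for all $y$,
\[
\norm{u-u^\sharp(\cdot-y)}_1\ge c\,a^{n+2-n/s},\qquad \norm{f-f^\sharp(\cdot-y)}_1\ge c\,a^{n-n/s}.
\]
Together with the first example, this shows that $\theta_1$ and $\theta_2$ cannot be lowered.

\subsection{Open problems}

The following points are not settled by our results.
\begin{itemize}
\item Is a loss really present in the borderline cases of Theorem \ref{th:robin} and Corollary \ref{cor}?
\item What are the best exponents in \eqref{main} when $X=L^{2k,2}$ and $s<n/2$? What is the best dependence of the constant on $\beta$ as $\beta\to0$?
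\item For $p>2$, which rearrangements satisfy \eqref{quad}? In this range the two bounds in \eqref{two} need not be finite simultaneously.
\end{itemize}

\end{document}
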